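\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\pb}{\bar\partial}
\newcommand{\V}{\mathcal{V}}

\title{\textbf{Lax pairs and the Geroch group in Einstein spaces:\\ a no-go theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Einstein spaces of dimension $n+2\ge4$ with $n$ commuting, orthogonally transitive Killing vectors are described by a two-dimensional sigma-model, which is integrable when the cosmological constant vanishes. For $\Lambda\neq0$ we classify all its analytic auxiliary systems of finite rank, linear or not, with arbitrary dependence on the coordinates, the fields and their derivatives of any finite order. Each of them is locally gauge-equivalent to an Abelian system solved by the $n^2-1$ twist potentials. There is thus no non-Abelian Lax pair, with constant or variable spectral parameter, and no tower of non-local charges. As a consequence, the only infinitesimal transformations of Geroch's type are linear changes of the Killing coordinates and the constant rescaling of the metric.
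\end{abstract}

\tableofcontents

\section{Introduction}

Vacuum space-times with a Killing vector are mapped into one another by a group $SL(2,\mathbb{R})$, which acts on the twist $\omega$ and the norm $\lambda$ of that vector \cite{Geroch1}. With a second, commuting Killing vector this group becomes infinite-dimensional \cite{Geroch2}. Its action involves a tower of non-local potentials \cite{KC}, generated by a linear system with a spectral parameter \cite{Maison,BZ,BM}. The inverse-scattering method and the B\"acklund transformations \cite{Harrison,Neugebauer} rest on the same structure.

How much of this survives a cosmological constant? Ernst equations with $\Lambda$, and generating techniques for particular families, were obtained in \cite{CLSZ,Astorino}. Leigh, Petkou, Petropoulos and Tripathy \cite{LPPT} showed that only the triangular subgroup of $SL(2,\mathbb{R})$ still generates solutions, and that it rescales $\Lambda$. They integrated a mini-superspace reduction and proposed to treat the case of two Killing vectors with Lax pairs. Klemm, Nozawa and Rabbiosi \cite{KNR} added a Maxwell field, integrated a further one-dimensional reduction, and read the broken symmetries as a sign that integrability is lost. Alekseev \cite{Alekseev} described how $\Lambda$ destroys the known integrable structures, while stressing that integrability in some other form remained an open question.

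These obstructions concern given vacuum constructions, such as the Ehlers generator or Weyl's coordinates (see \cite{Nasereldin} for a recent account of the latter). They leave room for a deformed generator, or for a different Lax pair, containing higher derivatives or new potentials. To our knowledge this possibility has not been excluded, and our purpose is to exclude it.

We use the pseudopotentials of Wahlquist and Estabrook \cite{WE}, in the general form known as coverings \cite{KV}. A covering of rank $N$ is a compatible first-order system for $N$ auxiliary functions $w$, whose right-hand sides depend analytically on $w$, the coordinates, the fields and finitely many of their derivatives. Conservation laws, matrix Lax pairs and the B\"acklund transformations just quoted are examples. A variable spectral parameter, as in \cite{BZ,BM}, is simply one of the $w$'s. For any $\Lambda$ there is one obvious covering, given by the twist potentials $\chi^a$, $a=1,\dots,n^2-1$.

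We prove two statements, valid for $\Lambda\neq0$ in any dimension $n+2\geq4$ and any signature. The terms are defined precisely in Sec.~\ref{sec:red}.
\begin{enumerate}
\item[\textbf{I.}] \emph{Every covering of finite rank is locally gauge-equivalent to}
\begin{equation}\label{main}
\dd w=\sum_aT_a(w)\,\dd\chi^a,\qquad [T_a,T_b]=0 .
\end{equation}
\item[\textbf{II.}] \emph{Let an infinitesimal transformation of the metrics \eqref{metric} be built covariantly from the fields, finitely many derivatives and finitely many pseudopotentials. If it maps Einstein spaces to Einstein spaces, possibly changing $\Lambda$, then it is a constant linear change of the Killing coordinates combined with a constant rescaling of the metric.}
\end{enumerate}
Statement I answers the question raised in \cite{LPPT,KNR,Alekseev} negatively for all auxiliary systems of finite rank. Statement II extends the symmetry breaking of \cite{LPPT} from three given generators to local and non-local transformations of arbitrary order.

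Coverings of arbitrary order have been classified for some evolution equations by Igonin \cite{Igonin}. For the vacuum equations without Killing vectors, the local analogue of II is due to Anderson and Torre \cite{AT}. We borrow the idea of the characteristic Lie algebra of a hyperbolic system \cite{LSS}, and the integration by parts that underlies Marvan's characteristic element \cite{Marvan}. The cosmological constant enters the proof of I at two places. In Sec.~\ref{sec:int} it forbids any substitute for Weyl's coordinates, which will reduce every covering to first order. In Sec.~\ref{sec:lax} the fractional power in the potential eliminates the non-Abelian first-order coverings.

\section{From $n+2$ to two dimensions}\label{sec:red}

We consider metrics with $n\ge2$ commuting Killing vectors $\partial/\partial y^i$, whose orbits are non-null and admit orthogonal surfaces:
\begin{equation}\label{metric}
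\mathrm{g}=-2\,\mathrm{e}^{\phi}\rho^{\frac1n-1}\dd u\,\dd v+\rho^{\frac2n}M_{ij}\,\dd y^i\dd y^j,\qquad\det M=1 .
\end{equation}
The fields depend on $u,v$ only, and we work locally where $\rho\,\rho_u\rho_v\neq0$. All functions are analytic and are complexified. All signatures are thereby treated at once; for stationary axisymmetric spaces $u$ and $v$ are complex coordinates on the meridional plane. An identity established on a non-empty open set holds on the whole connected domain.

Write $M=\V\V^{t}$ with $\V\in SL(n)$, and $\V^{-1}\dd\V=P+Q$. Here $P$ lies in the space $\mathfrak p$ of symmetric traceless matrices and $Q$ in $\mathfrak k=\mathfrak{so}(n)=[\mathfrak p,\mathfrak p]$. We set $\nabla=\dd+[Q,\cdot\,]$, and use on $\mathfrak p$ the notation $\langle e,e'\rangle=\mathrm{tr}(ee')$, $e^2=\langle e,e\rangle$. The equations $\mathrm{Ric}=\Lambda\mathrm g$ read
\begin{gather}
\rho_{uv}=W'(\rho)\,\mathrm e^{\phi},\qquad
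\nabla_vP_u=\nabla_uP_v=-\frac{\rho_uP_v+\rho_vP_u}{2\rho},\label{eom1}\\
\rho_{uu}-\phi_u\rho_u+\rho P_u^2=0,\qquad \rho_{vv}-\phi_v\rho_v+\rho P_v^2=0,\label{eom2}
\end{gather}
where
\begin{equation}\label{W}
W=\gamma\rho^{\alpha},\qquad\alpha=1+\frac1n,\qquad\gamma=\frac{n^2\Lambda}{2(n+1)} .
\end{equation}
The remaining equation, $\phi_{uv}+\langle P_u,P_v\rangle=W''\mathrm e^\phi$, follows by differentiating either equation in \eqref{eom2}. From now on $\gamma\neq0$. We trade $\phi$ for the mass function $m$, defined by
\begin{equation}
\kappa=\rho_u\rho_v\,\mathrm e^{-\phi}=W(\rho)+m,\qquad\text{and set}\qquad\mu=\frac{W'}{\kappa}.
\end{equation}

The derivatives $\partial=\rho_u^{-1}\nabla_u$, $\pb=\rho_v^{-1}\nabla_v$ and the currents $p=P_u/\rho_u$, $q=P_v/\rho_v$ do not depend on the choice of null coordinates. In their terms the field equations become
\begin{equation}\label{sys}
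\begin{aligned}
\partial\rho&=1,&\partial m&=-\rho\kappa p^2,&\partial\V&=\V p,&\partial q&=-\frac{p+q}{2\rho}-\mu q,\\
\pb\rho&=1,&\pb m&=-\rho\kappa q^2,&\pb\V&=\V q,&\pb p&=-\frac{p+q}{2\rho}-\mu p,
\end{aligned}
\end{equation}
together with $\pb u=\partial v=0$ and
\begin{equation}\label{comm}
[\partial,\pb]=\mu(\partial-\pb)+R([p,q]).
\end{equation}
Here $R(k)$ is the frame rotation $\delta\V=\V k$, which annihilates scalars. The only integrability condition is \eqref{comm} applied to $m$, and it holds identically. The free data at a point, or \emph{jets}, are therefore
\begin{equation}
\rho,\quad m,\quad \V,\quad p_j=\partial^jp,\quad q_j=\pb^jq,\quad u_j=\partial^ju,\quad v_j=\pb^jv\qquad(j\ge0),
\end{equation}
modulo frame rotations. Note that $u_1=1/\rho_u$ and $\pb u_1=-\mu u_1$. An object is called \emph{covariant} if it does not involve the $u_j$ and $v_j$. Induction with \eqref{comm} gives
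\begin{equation}\label{tri}
\pb p_j=-\Big(\frac1{2\rho}+(j+1)\mu\Big)p_j+\big(\text{a function of }\rho,m,p_0,\dots,p_{j-1},q,\text{ affine in }q\big),
\end{equation}
and the mirror formula for $\partial q_j$.

A \emph{covering} of rank $N$ is a system
\begin{equation}\label{cov}
\partial w=A,\qquad\pb w=B,\qquad w\in\mathbb C^N,
\end{equation}
in which $A$ and $B$ are frame-independent functions of $w$ and of finitely many jets, defined near some point. We require that $\partial$ and $\pb$, extended to $w$ by \eqref{cov}, still obey \eqref{comm}. A \emph{gauge transformation} is an invertible change of $w$ depending on finitely many jets. We view $\partial$ and $\pb$ as vector fields, and call a vector field \emph{vertical} if it has only $w$-components.

Adding a covector $\pi$ with $\partial\pi=-\pi\cdot\partial A/\partial w$ and $\pb\pi=-\pi\cdot\partial B/\partial w$ gives the \emph{cotangent} covering, of rank $2N$. A vector field $G$ whose jet components are independent of $w$ extends canonically to $(w,\pi)$. The extension preserves brackets, and $G(\pi\cdot K)=\pi\cdot[G,K]$ for vertical $K$. This turns statements about functions into statements about vertical fields.

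For $e\in\mathfrak p$ let $J^a(e)$ be the components of $2(\V^{t})^{-1}e\,\V^t\in\mathfrak{sl}(n)$, so that $J(P)=M^{-1}\dd M$. The $J^a$ form a basis of the Killing one-forms of the symmetric space $SL(n)/SO(n)$. By \eqref{eom1}, the equations
\begin{equation}\label{chi}
\partial\chi^a=\rho J^a(p),\qquad\pb\chi^a=-\rho J^a(q)
\end{equation}
are compatible. They define the twist potentials, among which is $\omega$ when $n=2$.

We will need the fact that \emph{the products $J^a(e)J^b(e')$ are linearly independent functions of $(\V,e,e')$}. Equivalently, a bilinear form $\beta$ on $\mathfrak{sl}(n)$ that vanishes on every conjugate of $\mathfrak p$ is zero. To see this, conjugate $\mathfrak p$ by diagonal matrices. The result is spanned by the traceless diagonal matrices $h$ and the $e_{ij}+(t_i/t_j)e_{ji}$, with arbitrary $t_i\neq0$. Hence $\beta$ vanishes whenever one argument is diagonal, and $\beta(e_{ij},e_{kl})=0$ for $\{i,j\}\neq\{k,l\}$. The hypothesis is invariant under conjugation. We may thus conjugate the relation $\beta(h,e_{ij})=0$, with $h=e_{ii}-e_{jj}$, by $\exp(te_{ji})$. This gives $2t\beta(e_{ji},e_{ij})-2t^3\beta(e_{ji},e_{ji})=0$, so the remaining components vanish too.

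\section{Integrals along the characteristics}\label{sec:int}

In vacuum $\rho_u$ is independent of $v$, and this is the origin of Weyl's coordinates. We now show that for $\Lambda\neq0$ no covering contains a substitute for it.

In this section we impose $Q_v=0$ and regard $\V$ itself as a field, so that components of tensors are ordinary functions. This adds to the jets the quantity $k_0=Q_u/\rho_u$ and its derivatives $k_j=(\rho_u^{-1}D_u)^jk_0$, where $D_u$ is the total derivative. One has $\pb k_0=[p,q]-\mu k_0$. A \emph{characteristic integral} is a function $I$ of $w$ and finitely many of these variables with $\pb I=0$. If $I$ is one, so is $D_uI$.

\medskip\noindent\textbf{(A)} \emph{A covering of rank $N$ has at most $N+1$ functionally independent characteristic integrals.}
\medskip

Take finitely many integrals, and $j_0$ larger than the index of every jet occurring in them or in $B$. Discard the jets of index above $j_0$, and drop the components of $\pb$ along $v_{j_0}$ and $q_{j_0}$. By \eqref{tri} and its analogues for $u_j$ and $k_j$, what remains is a vector field on a finite-dimensional manifold. It annihilates the integrals, as do $\partial/\partial v_{j_0}$, $\partial/\partial q_{j_0}$ and all iterated brackets of these fields.

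Let $\mathcal D$ be the module spanned by their projections to the space of jets. It does not depend on the covering and is defined for all values of the jets. It suffices to show that $\mathcal D$ spans the hyperplane $\dd u=0$ at one point. By analyticity it then does so on a dense open set, over which the unprojected fields have corank at most $N+1$.

Successive brackets with $\pb$ put all the $\partial/\partial v_j$ and $\partial/\partial q_j$ in $\mathcal D$. Modulo these,
\begin{equation}
\pb=\Xi_0+\Xi_1(q)-\rho\kappa q^2\partial_m ,
\end{equation}
with $\Xi_1$ linear in $q$. Differentiation in $q$ shows that $\partial_m$, $\Xi_1(e)$ and $\Xi_0$ belong to $\mathcal D$. These fields act on the data carried by the line $v=\text{const}$. We parametrize this line by the running value $\sigma$ of the function $\rho$, as in Bondi's gauge (compare \cite{Christodoulou}). The data are then $\rho$, $m$, and the Taylor coefficients of $u(\sigma)$ and $\V(\sigma)$ at $\sigma=\rho$.

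Let $a(\sigma)$ and $b(\sigma)$ be the values of $\rho_v$ and $P_v$ along the line, divided by the value of $\rho_v$ at $\sigma=\rho$. The field $\Xi_0+\Xi_1(q)$ acts by
\begin{equation}\label{act}
\delta\rho=a(\rho),\qquad\delta m=0,\qquad\delta u(\sigma)=-au',\qquad\delta\V(\sigma)=\V b-a\V' ,
\end{equation}
and the field equations give
\begin{equation}\label{ab}
a(\sigma)=1+\frac1{W(\rho)+m}\int_\rho^\sigma W'(s)\,\mathrm e^{\int_\rho^s t\,p(t)^2\dd t}\,\dd s,\qquad
\nabla_\sigma(\sqrt\sigma\,b)=-\frac{a\,p}{2\sqrt\sigma},\quad b(\rho)=q .
\end{equation}
Thus $\Xi_0=S+\kappa^{-1}S_1$, where $S$ and $S_1$ are independent of $m$ and $S$ has $a=1$. A bracket with $\partial_m$ shows that $S,S_1\in\mathcal D$. We now evaluate $\mathcal D$ on the submanifold $\mathcal N$ where $\V(\sigma)$ is constant, to which $S$ and $S_1$ are tangent.

On $\mathcal N$ the fields $S$ and $S_1+W(\rho)S$ have $b=0$, with $a=1$ and $a=W(\sigma)$ respectively. They are the prolongations to the jets of $u(\sigma)$ of the vector fields $\partial_\sigma$ and $W\partial_\sigma$. Their brackets give all the $W^{(k)}\partial_\sigma$. Since $\gamma\neq0$ and $\alpha$ is not an integer, the $W^{(k)}$ are non-zero multiples of distinct powers of $\sigma$, so their combinations have arbitrary finite jets at $\sigma=\rho$. As $u_1\neq0$, we obtain all the directions $\rho,u_1,\dots,u_{j_0}$.

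Consider next a field whose restriction to $\mathcal N$ is $\delta\V=\V h(\sigma;\rho)$, with nothing else varied. Linearizing \eqref{act} and \eqref{ab} about $\mathcal N$, we find that its bracket with $S$ is of the same kind, with
\begin{equation}\label{adS}
h\ \longmapsto\ \partial_\rho h+\partial_\sigma h+\frac1{\sqrt\sigma}\int_\rho^\sigma\frac{\partial_sh_{\mathfrak p}}{2\sqrt s}\,\dd s .
\end{equation}
The field $\Theta(e)=\rho^{-1/2}\,\Xi_1(e)$ has $a=0$ and $b=\sigma^{-1/2}e(\sigma)$, where $e(\sigma)\in\mathfrak p$ is the parallel transport of $e$. On $\mathcal N$ it has $h=\sigma^{-1/2}e$. The map \eqref{adS} sends $\sigma^{-s}e$ to $-\frac{2s^2}{2s+1}\sigma^{-s-1}e$ plus a multiple of $\sigma^{-1/2}e$. We therefore obtain $h=\sigma^{-k-1/2}e$ for every $k\geq0$, hence all $\mathfrak p$-valued jets of $h$.

Finally, $[\Theta(e),\Theta(e')]$ has $\mathfrak k$-component $\sigma^{-1}[e,e']$ on $\mathcal N$. From it \eqref{adS} produces the $\mathfrak k$-components $\sigma^{-k-1}[e,e']$, which span all $\mathfrak k$-valued jets. This exhausts the hyperplane $\dd u=0$ and proves (A).

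\medskip\noindent\textbf{(B)} \emph{In a covariant covering, let $K$ be a covariant tensor obeying}
\begin{equation}\label{B}
\pb K=\Big(s\mu+\frac t\rho\Big)K,\qquad s,t\ \text{constant},\quad s\neq0 .
\end{equation}
\emph{Then $K=0$. The same holds if the components of $K$ are vertical fields and $\pb K$ stands for $[\pb,K]$.}
\medskip

Indeed, each component of $I=u_1^s\rho^{-t}K$ is a characteristic integral. For $j\geq1$, the highest $u$-jet in $D_u^jI$ is $u_{j+1}$, with coefficient $s\,u_1^{s-j-1}\rho^{-t}K$. If $K\neq0$, these are infinitely many independent integrals, contradicting (A). For vertical fields we apply this to $\pi\cdot K$ in the cotangent covering.

\section{Conservation laws and Lax pairs}\label{sec:lax}

We prove statement I by removing in turn the dependence on the null coordinates, on the higher derivatives, and on $\rho$ and $m$.

\paragraph{The null coordinates.}
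A change $\delta u=\xi(u)$ acts on the jets as $\sum_j(\partial^j\xi)\,\partial/\partial u_j$, and commutes there with $\partial$ and $\pb$. To lift it to the covering, set $F_j=\partial/\partial u_j$ for large $j$ and descend with $F_{j-1}=[F_j,\partial]$. For $j\ge0$ the field $F_j$ is $\partial/\partial u_j$ plus a vertical field, and $c=F_{-1}$ is vertical. Then
\begin{equation}
\varepsilon_\xi=\sum_{j\geq0}(\partial^j\xi)F_j\qquad\text{obeys}\qquad[\varepsilon_\xi,\partial]=\xi c .
\end{equation}
We will repeatedly use the following counting: if a non-zero function or vertical field is a differential operator in the arbitrary function $\xi(u)$, then acting with $\partial$ raises its order by exactly one.

The field $b_\xi=[\varepsilon_\xi,\pb]$ is vertical. The Jacobi identity and \eqref{comm} give
\begin{equation}
[b_\xi,\partial]-\mu b_\xi=\xi\big([c,\pb]-\mu c\big).
\end{equation}
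By the counting, $b_\xi=0$, and hence $C=\rho_uc$ commutes with $\pb$. We claim that $C=0$. Put $L_\xi=\varepsilon_\xi-\xi D_u$, with $D_u=\rho_u\partial$, so that
\begin{equation}\label{LD}
L_\xi u=0,\qquad[L_\xi,D_u]=\xi C .
\end{equation}
The function $I=\pi\cdot C$ is a characteristic integral of the cotangent covering. By (A), near a generic point it obeys an ordinary differential equation $D_u^kI=\mathcal F(u,I,\dots,D_u^{k-1}I)$. So $I$ is a function of $u$ and of the first integrals $z$ of this equation, which satisfy $D_uz=0$. Equation \eqref{LD} gives $D_u(L_\xi z)=-\xi\,Cz$, and the counting forces $L_\xi z=0$. Therefore $L_\xi I=0$, that is, $[L_\xi,C]=0$.

It follows that the vertical field $\Delta=[L_\xi,L_\eta]-L_{\xi\eta'-\eta\xi'}$ satisfies
\begin{equation}
[\Delta,D_u]=-(\xi\eta'-\eta\xi')\,C .
\end{equation}
Being antisymmetric in $(\xi,\eta)$, a non-zero $\Delta$ would have total order at least one, and the left-hand side would have total order at least two. Thus $\Delta=0$ and $C=0$.

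The fields $\varepsilon_\xi$, and their mirror images $\bar\varepsilon_{\bar\xi}$, therefore commute with $\partial$ and $\pb$. The fields $[\varepsilon_\xi,\varepsilon_\eta]-\varepsilon_{\xi\eta'-\eta\xi'}$ and $[\varepsilon_\xi,\bar\varepsilon_{\bar\xi}]$ are vertical and commute with $\partial$, so they vanish by the counting. Frobenius' theorem provides new coordinates $w$ annihilated by all $\varepsilon_\xi$ and $\bar\varepsilon_{\bar\xi}$.\footnote{Here and below, only finitely many lifts have a vertical part, and these parts involve finitely many jets. The finite-dimensional theorem is thus sufficient.} Then $A=\partial w$ and $B=\pb w$ are annihilated as well, and the covering is covariant. All further gauge transformations will be covariant.

\paragraph{The higher derivatives.}
In the same way, set $E_j(e)=e\cdot\partial/\partial p_j$ for large $j$ and descend with $E_{j-1}=[E_j,\partial]$ down to $E_0$. Each $E_j$ is a lift of $\partial/\partial p_j$. Let $\mathcal E_j$ be the span of the $E_i$ with $i\geq j$. We claim that
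\begin{equation}\label{Ebar}
[\pb,E_j]\in\Big(\frac1{2\rho}+(j+1)\mu\Big)E_j+\mathcal E_{j+1}.
\end{equation}
For large $j$ this is \eqref{tri}. If it holds for some $j\ge1$, then
\begin{equation}
[E_{j-1},\pb]=\big[[E_j,\pb],\partial\big]+\big[E_j,\ \mu(\partial-\pb)+R([p,q])\big]
\end{equation}
lies in $\mathcal E_{j-1}$, because $E_j$ annihilates $\mu$, $p$ and $q$. The coefficients are fixed by projecting to the jets, where \eqref{tri} applies. This proves \eqref{Ebar}.

The brackets $\Omega_{ij}=[E_i(e),E_j(e')]$ are vertical, and vanish when $i$ or $j$ is large. If they are not all zero, take a non-zero one with $i+j$ maximal. By \eqref{Ebar},
\begin{equation}
[\pb,\Omega_{ij}]=\Big(\frac1\rho+(i+j+2)\mu\Big)\Omega_{ij}
\end{equation}
up to an element of $\mathcal E_0$, which must vanish since both sides are vertical. This contradicts (B). Hence the $E_j$ commute, and so do their mirror images $\bar E_j$.

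Suppose next that $[E_i,\bar E_j]\neq0$ with $i+j$ maximal. Bracket the identity $[E_{i+1},\bar E_j]=0$ with $\partial$ and use the mirror of \eqref{Ebar}. One finds that the vertical field $[E_i,\bar E_j]$ is a combination of the $\bar E_l$, hence zero, a contradiction.

All the lifts thus commute, and we can choose a gauge in which $E_j=\partial/\partial p_j$ and $\bar E_j=\partial/\partial q_j$. The relations $[E_j,\partial]=E_{j-1}$, Eq.~\eqref{Ebar} and their mirrors now say that
\begin{equation}
A=A(\rho,m,\V,p,w),\qquad B=B(\rho,m,\V,q,w).
\end{equation}
With $A$ and $B$ viewed as vertical fields, compatibility reads $[\pb,A]+\mu A=\partial^0B+\mu B$, where $\partial^0$ is taken at fixed $w$. By \eqref{sys}, the right-hand side is an affine function of $p$ plus a multiple of $p^2$. The traceless part $K$ of the Hessian of $A$ with respect to $p$ therefore obeys $[\pb,K]=(\mu+1/\rho)K$, and vanishes by (B). Since $\dim\mathfrak p\ge2$, $A$ is itself an affine function of $p$ plus a multiple of $p^2$. The same holds for $B$ and $q$.

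On functions of $(\rho,m,\V,w)$ we may now write
\begin{equation}
\partial=U+H(p)-\rho\kappa p^2Z,\qquad\pb=\bar U+\bar H(q)-\rho\kappa q^2\bar Z .
\end{equation}
Here $U,\bar U$ are lifts of $\partial_\rho$, the fields $Z,\bar Z$ are lifts of $\partial_m$, and $H(e),\bar H(e)$ are lifts of $\delta\V=\V e$. We define the vertical field $\Phi=(H-\bar H)/2\rho$. Expanding \eqref{comm} in $p$ and $q$ gives
\begin{gather}
[U,\bar U]=\mu(U-\bar U),\qquad[Z,\bar U]=[U,\bar Z]=0,\qquad\kappa[Z,\bar Z]=Z-\bar Z,\label{r1}\\
[\bar U,H]=\Phi=-[U,\bar H],\qquad[Z,\bar H]=[\bar Z,H]=0,\label{r2}\\
[H(e),\bar H(e')]=R([e,e'])+\kappa\langle e,e'\rangle(Z-\bar Z).\label{r3}
\end{gather}

\paragraph{The variables $\rho$ and $m$.}
We show that \eqref{r1} forces $U=\bar U$. The frame $\V$ is only a parameter here. Choose a gauge in which $\bar U=\partial_\rho$, so that $Z$ is independent of $\rho$. The first relation in \eqref{r1} says that
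\begin{equation}
G_0\equiv\kappa U=\kappa\,\partial_\rho+X,
\end{equation}
with $X$ vertical and independent of $\rho$. The field $Y=\kappa\bar Z$ is a $\rho$-dependent vector field on the space $\mathcal Q$ of $(m,w)$. The other relations become
\begin{equation}\label{GY}
[Z,Y]=Z,\qquad[G_0,Y]=W'Y-G_0 .
\end{equation}

We first prove that $Y$ is a rational function of $\rho^{1/n}$. Let $\mathfrak a$ be the Lie algebra generated by $Z$ and $G_0$, and $\mathcal M$ its span over the ring $\mathbb C[\rho^{\pm1/n},m]$. This ring is preserved by $\mathfrak a$. For every $G\in\mathfrak a$,
\begin{equation}\label{div}
[G,Y]\in\partial_\rho(G\rho)\,Y+\mathcal M .
\end{equation}
This is true for the generators by \eqref{GY}. It passes to brackets by the Jacobi identity, since $\partial_\rho(G\rho)$ is the divergence of the projection of $G$ to the $(\rho,m)$ plane. Now $[Z,G_0]=\partial_\rho+[Z,X]$. Bracketing this field $k\geq1$ times with $G_0$ gives $W^{(k)}\partial_\rho+X_k$, with $X_k$ a $\rho$-independent field on $\mathcal Q$. The $\mathcal Q$-components of elements of $\mathfrak a$ do not depend on $\rho$, so \eqref{div} shows that
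\begin{equation}\label{laur}
W^{(k)}\partial_\rho Y-W^{(k+1)}Y+[X_k,Y]\quad\text{is a Laurent polynomial in }\rho^{1/n}.
\end{equation}

At a point of $\mathcal Q$, the bracket $[X_k,Y]$ is linear in the components of $X_k$ and their first derivatives, that is, in at most $(N+1)(N+2)$ numbers. Taking two more values of $k$ than this, we find two independent linear combinations of \eqref{laur} from which the brackets drop out. Their coefficients can be chosen analytic on an open subset of $\mathcal Q$. We obtain
\begin{equation}
a_i\,\partial_\rho Y-a_i'\,Y=\Pi_i\quad(i=1,2),\qquad\text{hence}\qquad Y=\frac{a_2\Pi_1-a_1\Pi_2}{a_1a_2'-a_1'a_2}.
\end{equation}
Here the $\Pi_i$ are Laurent polynomials, and $a_1,a_2$ are linearly independent combinations of the $W^{(k)}$, so that the denominator is not zero.

On a smaller open subset of $\mathcal Q$ we can therefore expand $Y=\sum_s\rho^sY_s$ about $\rho=0$, with $s\in\frac1n\mathbb Z$ bounded below and analytic coefficients. Equations \eqref{GY} are identities between rational functions, so they hold for this expansion. With a dot standing for $[Z,\cdot\,]$, so that $\dot m=1$, they read
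\begin{equation}\label{rec}
\dot Y_s=\delta_{s,0}Z,\qquad s\,mY_s+\gamma(s-2\alpha)Y_{s-\alpha}+[X,Y_{s-1}]=-\delta_{s,1}X .
\end{equation}
Starting from the lowest exponent, we find $Y_s=0$ for all $s<1$ other than $s=0$. In particular $Y_{\alpha-1}=0$, because $1<\alpha<2$. The equation for $s=\alpha$ is then $mY_\alpha=\gamma Y_0$. Its dot gives $Y_\alpha=\gamma Z$, and since $\gamma\neq0$ we conclude that $Y_0=mZ$. The equations for $s=1$ and $s=\alpha+1$ become
\begin{equation}\label{two}
mY_1=m\dot X-X,\qquad(\alpha+1)\,mY_{\alpha+1}=\gamma(\alpha-1)Y_1+\gamma\dot X .
\end{equation}
One dot yields $Y_1=m\ddot X$ and $(\alpha+1)Y_{\alpha+1}=\gamma\ddot X$. A second yields $\ddot X+m\dddot X=0$ and $\dddot X=0$. Hence $\ddot X=Y_1=Y_{\alpha+1}=0$, and \eqref{two} gives first $\dot X=0$ and then $X=0$.

This proves $U=\bar U$. Both $Z$ and $\bar Z$ now commute with $U$. Bracketing the last relation in \eqref{r1} with $U$ gives $W'[Z,\bar Z]=0$, and therefore $Z=\bar Z$.

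\paragraph{The remaining system.}
Let $H_0=(H+\bar H)/2$. By \eqref{r2}, $U$ and $Z$ commute with $H_0$ and $\Phi$. We insert $H=H_0+\rho\Phi$ and $\bar H=H_0-\rho\Phi$ in \eqref{r3}, and separate the powers of $\rho$ by bracketing with $U$:
\begin{equation}\label{last}
\begin{gathered}
{}[H_0(e),H_0(e')]=R([e,e']),\\
[H_0(e),\Phi(e')]+[H_0(e'),\Phi(e)]=0,\qquad[\Phi(e),\Phi(e')]=0 .
\end{gathered}
\end{equation}
The first relation says that $U$, $Z$ and $H_0$ form a flat connection over the space of $(\rho,m,M)$, and we gauge it away. The second is then Killing's equation on $SL(n)/SO(n)$, whence $\Phi=\sum_aJ^aT_a(w)$. The third gives $[T_a,T_b]=0$, by the independence of the products $J^a(e)J^b(e')$. We are left with $A=\rho\Phi(p)$ and $B=-\rho\Phi(q)$. In view of \eqref{chi}, this is \eqref{main}, and statement I is proved.

Let us draw the consequences for the usual tools of integrability. All the lifts used to change gauge were obtained from $\partial$ and $\pb$ by brackets and linear combinations. For a linear system $\dd\Psi=\mathcal A\Psi$ they are linear in $\Psi$, so the gauge transformations can be taken linear. Any matrix Lax connection is thus gauge-equivalent to $\sum_aT_a\dd\chi^a$ with constant commuting matrices, for each value of its spectral parameter. Its solution is $\exp(\sum_a\chi^aT_a)$.

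Likewise, when $A$ and $B$ are independent of $w$ the gauge transformations are translations. The local conservation laws are therefore spanned by the $\dd\chi^a$, modulo trivial ones. In general, \eqref{main} is solved by the commuting flows of the $T_a$, so every pseudopotential is a function of the jets, the $\chi^a$ and constants of integration. A tower of potentials such as that of \cite{KC}, in which each level is built from the previous ones, stops at the first level.

The vacuum escapes the argument at both places where $\gamma\neq0$ was used. For $\Lambda=0$ the derivatives of $\rho_u$ violate (A). Moreover the dual $\tilde\rho$ of $\rho$, defined by $\partial\tilde\rho=-\pb\tilde\rho=1$, is a covering with $U\neq\bar U$. The variable spectral parameter of \cite{BZ,BM} is a function of $\rho$ and $\tilde\rho$.

\section{The Geroch group}\label{sec:sym}

We turn to statement II. The transformations in question act at fixed $(u,v)$ and keep the form \eqref{metric}, with $\delta\rho$, $\delta\phi$ and $\delta M$ covariant functions on a covariant covering. Each generator of the vacuum Geroch algebra is of this type. A constant rescaling of $\mathrm g$ rescales $\Lambda$, so we may subtract one and assume $\delta\Lambda=0$. By statement I the pseudopotentials can be replaced by the $\chi^a$ and by constants of integration, which we hold fixed.

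Write $\delta\rho=f$, $\delta\kappa=h$ and $\delta\V=\V\psi$ with $\psi\in\mathfrak p$. The linearized field equations are
\begin{align}
\pb\partial f&=\mu\Big(\frac f{n\rho}-\frac h\kappa+\pb f\Big),\label{l1}\\
\pb\partial\psi+\mu\,\partial\psi+[[q,\psi],p]&=-\frac{\partial\psi+\pb\psi+q\,\partial f+p\,\pb f}{2\rho}+\frac{f\,(p+q)}{2\rho^2},\label{l2}\\
\partial h&=W''f-(\kappa f+\rho h)p^2-2\rho\kappa\langle p,\partial\psi\rangle+(W'+\rho\kappa p^2)\,\partial f,\label{l3}
\end{align}
and their mirror images.

Suppose that $p_j$, $j\geq0$, is the highest $p$-jet occurring in $(f,\psi,h)$, and denote derivatives with respect to it by an index $j$. By \eqref{tri}, the coefficients of $p_{j+1}$ in \eqref{l1} give
\begin{equation}
\pb f_j=\Big(\frac1{2\rho}+(j+2)\mu\Big)f_j ,
\end{equation}
so $f_j=0$ by (B). Equation \eqref{l2} then gives $\pb\psi_j=(j+1)\mu\psi_j$, so $\psi_j=0$, and \eqref{l3} gives $h_j=0$. This is a contradiction. The same applies to the $q_j$, so $f$, $\psi$ and $h$ depend only on $(\rho,m,\V,\chi)$. On such quantities
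\begin{equation}
\partial=\partial_\rho+H(p)-\rho\kappa p^2\partial_m,\qquad H,\bar H=H_0\pm\rho\sum_aJ^a\frac{\partial}{\partial\chi^a},
\end{equation}
where $H_0$ is the covariant derivative on $SL(n)/SO(n)$.

The terms of \eqref{l3} quartic in $p$ give $\partial_mf=0$. The terms of \eqref{l1} linear in $p$, at $q=0$, give $\partial_\rho(Hf)=(\frac1{2\rho}+\mu)Hf$. Only $\mu$ depends on $m$ in this equation, so $Hf=0$, and similarly $\bar Hf=0$. The sum of these shows that $f$ is independent of $M$. Their difference then shows that it is independent of $\chi$. With $f=f(\rho)$, Eq.~\eqref{l1} determines
\begin{equation}
h=\kappa\Big(f'+\frac f{n\rho}\Big)-\frac{\kappa^2f''}{W'} .
\end{equation}
At $p=0$, Eq.~\eqref{l3} reads $\partial_\rho h=(W'f)'$. Separating the powers of $\kappa$, we obtain
\begin{equation}
f''=\Big(\frac f{n\rho}\Big)',\qquad\Big(\frac{f''}{W'}\Big)'=0 .
\end{equation}
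The first equation gives $f=c_1\rho+c_2\rho^{1/n}$, and the second $c_2=0$. Thus $f=c_1\rho$ and $h=\alpha c_1\kappa$, which is the effect of a common dilation of the $y^i$. We subtract it and set $f=h=0$.

Equation \eqref{l3} is now $\langle p,\partial\psi\rangle=0$. Its linear and cubic terms make $\psi$ independent of $\rho$ and $m$. The $\rho$-independent part of its quadratic term is Killing's equation, so that $\langle\psi,e\rangle=\sum_ac_a(\chi)J^a(e)$. Finally, the terms of \eqref{l2} linear in $p$, at $q=0$, give $\partial_\rho(H(p)\psi)=0$, that is,
\begin{equation}
\sum_{a,b}\frac{\partial c_a}{\partial\chi^b}\,J^b(p)J^a(e)=0 .
\end{equation}
By the independence of these products the $c_a$ are constant. Hence $\psi$ is generated by a constant element of $\mathfrak{sl}(n)$ acting on the $y^i$, and statement II is proved.

For $n=2$ we recover the two generators found in \cite{LPPT}. The shift of $\omega$ is a shift of one of the $\chi^a$ and leaves the metric unchanged. The dilation of $\omega+i\lambda$, which rescales $\Lambda$, combines a rescaling of $\mathrm g$ with a linear change of the $y^i$. The third generator, which in vacuum mixes mass and NUT charge, has no counterpart on the full space of solutions, whatever derivatives or pseudopotentials are allowed in it.

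\section{Outlook}

We have determined all coverings of finite rank of the two-dimensional reduction of Einstein's equations with $\Lambda\neq0$. They contain nothing beyond the twist potentials. As a result the Geroch algebra is reduced to transformations that leave the local geometry unchanged up to scale. This applies to stationary axisymmetric spaces, to Gowdy cosmologies and to toric Einstein metrics in four dimensions. It also applies to the five-dimensional metrics with three Killing vectors among which one would look for anti-de Sitter black rings.

The result concerns structures that are valid for all solutions of the form \eqref{metric}. It does not conflict with the integrability of subfamilies defined by further equations, such as the mini-superspaces of \cite{LPPT,KNR} or the self-dual Einstein spaces \cite{CP,DM}. Nor does it cover auxiliary systems with infinitely many components that cannot be assembled from systems of finite rank, since finiteness was used both in (A) and in the rationality of $Y$.

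Alekseev observed that the constants which measure the failure of orthogonal transitivity enter the reduced equations much as $\Lambda$ does \cite{Alekseev}. The potential then depends on $M$, so our proof does not apply as it stands. Extending it to that case, and to the Einstein--Maxwell system of \cite{KNR}, is the natural next problem.

\begin{thebibliography}{99}
\bibitem{Geroch1} R. Geroch, J. Math. Phys. \textbf{12} (1971) 918.
\bibitem{Geroch2} R. Geroch, J. Math. Phys. \textbf{13} (1972) 394.
\bibitem{KC} W. Kinnersley and D. M. Chitre, J. Math. Phys. \textbf{18} (1977) 1538.
\bibitem{Maison} D. Maison, Phys. Rev. Lett. \textbf{41} (1978) 521.
\bibitem{BZ} V. A. Belinski and V. E. Zakharov, Sov. Phys. JETP \textbf{48} (1978) 985.
\bibitem{BM} P. Breitenlohner and D. Maison, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{46} (1987) 215.
\bibitem{Harrison} B. K. Harrison, Phys. Rev. Lett. \textbf{41} (1978) 1197.
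\bibitem{Neugebauer} G. Neugebauer, J. Phys. A \textbf{12} (1979) L67.
\bibitem{CLSZ} C. Charmousis, D. Langlois, D. Steer and R. Zegers, \emph{Rotating spacetimes with a cosmological constant}, arXiv:gr-qc/0610091.
\bibitem{Astorino} M. Astorino, \emph{Charging axisymmetric space-times with cosmological constant}, arXiv:1205.6998.
\bibitem{LPPT} R. G. Leigh, A. C. Petkou, P. M. Petropoulos and P. K. Tripathy, \emph{The Geroch group in Einstein spaces}, arXiv:1403.6511.
\bibitem{KNR} D. Klemm, M. Nozawa and M. Rabbiosi, \emph{On the integrability of Einstein--Maxwell--(A)dS gravity in presence of Killing vectors}, arXiv:1506.09017.
\bibitem{Alekseev} G. A. Alekseev, \emph{Integrable and non-integrable structures in Einstein--Maxwell equations with Abelian isometry group $\mathcal G_2$}, arXiv:1702.05925.
\bibitem{Nasereldin} S. Nasereldin, \emph{Static axisymmetric Einstein spaces with a cosmological constant and the limitation of canonical Weyl coordinates}, arXiv:2606.09177.
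\bibitem{WE} H. D. Wahlquist and F. B. Estabrook, J. Math. Phys. \textbf{16} (1975) 1.
\bibitem{KV} I. S. Krasil'shchik and A. M. Vinogradov, Acta Appl. Math. \textbf{15} (1989) 161.
\bibitem{Igonin} S. Igonin, \emph{Coverings and fundamental algebras for partial differential equations}, arXiv:nlin/0301042.
\bibitem{AT} I. M. Anderson and C. G. Torre, Commun. Math. Phys. \textbf{176} (1996) 479.
\bibitem{LSS} A. N. Leznov, V. G. Smirnov and A. B. Shabat, Theor. Math. Phys. \textbf{51} (1982) 322.
\bibitem{Marvan} M. Marvan, \emph{On zero-curvature representations of partial differential equations}, in Differential Geometry and Its Applications (Opava, 1992), Silesian University, 1993.
\bibitem{Christodoulou} D. Christodoulou, Commun. Math. Phys. \textbf{105} (1986) 337.
\bibitem{CP} D. M. J. Calderbank and H. Pedersen, J. Differential Geom. \textbf{60} (2002) 485.
\bibitem{DM} M. Dunajski and T. Moy, \emph{Heavenly equations in de Sitter space}, arXiv:2606.14572.
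\end{thebibliography}

\end{document}
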